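\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathscr Q}
\newcommand{\PP}{\mathscr P}
\newcommand{\DD}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Da}{D_{\rm a}}
\newcommand{\sd}{\mathbin{\vartriangle}}
\DeclareMathOperator{\diam}{diam}

\title[Prescribing the derivative by cutting and translating]{A short construction of homeomorphisms and diffeomorphisms with prescribed derivative}
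\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldstein, Grochulska and Haj\l{}asz showed that every measurable field $T$ of invertible matrices on the unit cube with $\int|\det T|=1$ is almost everywhere the approximate derivative of a homeomorphism of the cube. We give a short proof of this theorem and of its two companions about diffeomorphisms. Alberti's theorem provides a discontinuous solution, and we make it a homeomorphism by cutting its image into countably many pieces and translating them. The sign of the determinant plays no role in this argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper contains new proofs of the three main results of Goldstein, Grochulska and Haj\l{}asz \cite{GGH}, stated below as Theorems~\ref{diffeo}, \ref{main} and~\ref{lusin}. The central one is Theorem~\ref{main}. The dimension $n$ is always at least $2$.

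As in \cite{GGH}, the starting point is the Lusin type theorem for gradients \cite[Theorem~1]{Alberti}. It is the only result beyond textbook analysis that we use without proof.

\begin{theorem}[Alberti]\label{alberti}
Given a measurable vector field $v$ on a bounded domain $\Omega\subset\R^n$ and $\eps>0$, one can find $u\in C^1(\Omega)$ and a compact set $K\subset\Omega$ with $|\Omega\setminus K|<\eps$ such that $Du=v$ on $K$.
\end{theorem}

Write $GL(n)$ for the invertible real $n\times n$ matrices and $GL(n)^+$ for those of positive determinant. The first result, \cite[Theorem~1.2]{GGH}, is a version of Theorem~\ref{alberti} for diffeomorphisms.

\begin{theorem}\label{diffeo}
Let $F:\Omega\to\Omega'$ be an orientation preserving $C^1$-diffeomorphism between bounded domains in $\R^n$, and let $T:\Omega\to GL(n)^+$ be measurable, with $\int_\Omega\det T\le|\Omega'|$. For every $\eps>0$ there are a $C^1$-diffeomorphism $\Phi$ of $\Omega$ onto $\Omega'$ and a compact set $K\subset\Omega$ such that $\Phi=F$ near $\partial\Omega$, $D\Phi=T$ on $K$, and $|\Omega\setminus K|<\eps$.
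\end{theorem}

A measurable map $f$ has \emph{approximate derivative} $\Da f(x)=L$ at $x$ if
$$
|f(y)-f(x)-L(y-x)|=o(|y-x|)
$$
as $y\to x$ within some measurable set of density one at $x$. On homeomorphisms of the cube $\Q=[0,1]^n$ onto itself we use the \emph{uniform metric}
$$
d(\Phi,\Psi)=\Vert\Phi-\Psi\Vert_\infty+\Vert\Phi^{-1}-\Psi^{-1}\Vert_\infty .
$$
The second result, \cite[Theorem~1.4]{GGH}, settled a conjecture of Goldstein and Haj\l{}asz \cite{GH}.

\begin{theorem}\label{main}
Let $T:\Q\to GL(n)$ be measurable, with $\int_\Q|\det T|=1$. Then there is a homeomorphism $\Phi$ of $\Q$ onto itself which fixes $\partial\Q$ pointwise, is approximately differentiable a.e.\ with $\Da\Phi=T$ a.e., and has the following further properties:
\begin{enumerate}[(a)]
\item $\Da\Phi^{-1}(y)$ exists and equals $T(\Phi^{-1}(y))^{-1}$ for a.e.\ $y\in\Q$;
\item a set $A\subset\Q$ has measure zero if and only if $\Phi(A)$ does;
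\item $d(\Phi_k,\Phi)\to0$ for some $C^\infty$-diffeomorphisms $\Phi_k$ of $\Q$, each equal to the identity near $\partial\Q$.
\end{enumerate}
\end{theorem}

The third result, \cite[Theorem~1.6]{GGH}, adds convergence in the \emph{Lusin metric} $d_L(f,g)=|\{f\ne g\}|$ when the determinant is positive.

\begin{theorem}\label{lusin}
If $T$ in Theorem~\ref{main} takes values in $GL(n)^+$, then $\Phi$ can be chosen so that, in addition, $d(\Psi_k,\Phi)+d_L(\Psi_k,\Phi)\to0$ for some $C^1$-diffeomorphisms $\Psi_k$ of $\Q$, each equal to the identity near $\partial\Q$.
\end{theorem}

In \cite{GGH}, Theorem~\ref{main} is obtained by iterating Theorem~\ref{diffeo}, whose proof there relies on the Dacorogna--Moser theorem \cite{DM}. Between the iterations, measure has to be redistributed by diffeomorphisms that leave fixed most of the set where the derivative is already correct. Negative determinants need a second iteration, built on the main theorem of \cite{GH}, and the theorems of Federer and Whitney on approximate differentiability are used to finish the proof.

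Our proof of Theorem~\ref{main} needs none of this, because the derivative and the topology are carried by different maps. Theorem~\ref{alberti} easily gives an injective, \emph{discontinuous}, piecewise $C^1$ map $G$ with derivative $T$ almost everywhere. Cutting the image of $G$ into countably many pieces and translating them does not affect the derivative. We construct a sequence $G_k$ of such rearrangements which is eventually constant at almost every point. Along with it we construct smooth diffeomorphisms $\Phi_k$, about whose derivatives we ask nothing. The only link is that $G_k$ and $\Phi_k$ send the cells of a fine partition to the same small sets. This forces the two sequences to have a common limit, which inherits its derivative from $G_k$ and is a homeomorphism because of $\Phi_k$. Orientation never enters, and all the geometry is in one lemma about cutting a box in half (Lemma~\ref{half}).

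Several ingredients have a history. Refining partitions alternately in the source and in the target, while moving walls until the measures match, is the method of Oxtoby and Ulam \cite{OU}; a smooth version is developed in \cite[Section~5]{GGH}. Approximation of measurable bijections by homeomorphisms goes back to Goffman \cite{Goffman} and, in the measure preserving case, to Oxtoby \cite{Oxtoby}, White \cite{White}, and Alpern and Edwards \cite{AE}; see \cite{AP} for an exposition based on moving small cubes. Those theorems leave an exceptional set of small positive measure, which we remove at the price of translating pieces. A reflection is obtained as a limit of rearrangements of cubes in \cite[Section~2]{GH}, and finitely many translated cubes are packed into the target in \cite[Section~3.4]{GGH}. Lemmas~\ref{translate}, \ref{move} and~\ref{palais} are classical, and we include their short proofs. The contribution of this paper is the way these ideas are coupled in Lemma~\ref{step}, and the resulting proofs. Approximation by \emph{volume preserving} diffeomorphisms, obtained for special fields $T$ in \cite{GH} and \cite[Section~6.1]{GGH}, is not part of the three theorems and is not considered here.

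Section~\ref{notation} lists the notation. Section~\ref{prelim1} produces the discontinuous solution and some standard diffeomorphisms, and Theorem~\ref{diffeo} follows in Section~\ref{proof1}. The step of the iteration is prepared in Section~\ref{prelim2}, and Theorems~\ref{main} and~\ref{lusin} are proved in Section~\ref{proof2}. A reader interested only in Theorem~\ref{main} may skip Lemma~\ref{palais} and Section~\ref{proof1}.

\section{General notation}\label{notation}

Lebesgue measure is denoted by $|\cdot|$, and $A\doteq B$ means that the symmetric difference $A\sd B$ is a null set. A \emph{domain} is a connected open set. If a map $G$ is defined only on a set $X$, then $G(E)$ stands for $G(E\cap X)$. A diffeomorphism defined on an open set is understood to be a diffeomorphism onto its image.

A \emph{box} is a product of $n$ nondegenerate compact intervals. To \emph{bisect} it is to cut it into two congruent boxes by a hyperplane parallel to a face. A \emph{partition} of $\Q$ is a finite family of boxes with disjoint interiors and union $\Q$.

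For $U\subset\R^n$ and $k\in\{1,\infty\}$, let $\DD^k(U)$ be the group of $C^k$-diffeomorphisms of $\R^n$ that equal the identity outside a compact subset of the interior $\mathring U$. Its elements preserve orientation and map $U$ onto $U$. The flow of a smooth vector field with compact support in $\mathring U$ lies in $\DD^\infty(U)$.

The metric $d$ is complete: if $\Phi_k$ and $\Phi_k^{-1}$ both converge uniformly, then the limits are continuous and inverse to each other.

\section{Preliminaries for Theorem~\ref{diffeo}}\label{prelim1}

\subsection{Piecewise translations}
A \emph{piecewise translation} is an injective map whose domain is a countable disjoint union of Borel sets, on each of which it is a translation. Such a map preserves measure. The next lemma goes back to Banach and Tarski \cite{BT}.

\begin{lemma}\label{translate}
If $A,B\subset\R^n$ are Borel sets and $|A|\le|B|<\infty$, then some piecewise translation maps almost all of $A$ into $B$. If $|A|=|B|$, its image is almost all of $B$.
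\end{lemma}

\begin{proof}
Let $(v_j)$ be a dense sequence in $\R^n$. Starting from $A_1=A$ and $B_1=B$, put
$$
C_j=A_j\cap(B_j-v_j),\qquad A_{j+1}=A_j\setminus C_j,\qquad B_{j+1}=B_j\setminus(C_j+v_j).
$$
Translating each $C_j$ by $v_j$ defines a piecewise translation. The unused sets $A_\infty=\bigcap_jA_j$ and $B_\infty=\bigcap_jB_j$ satisfy $|A_\infty|\le|B_\infty|$ and $A_\infty\cap(B_\infty-v_j)=\varnothing$ for all $j$. So the continuous function $v\mapsto|A_\infty\cap(B_\infty-v)|$ vanishes identically. Its integral is $|A_\infty|\,|B_\infty|$, whence $|A_\infty|=0$. If $|A|=|B|$, then also $|B_\infty|=0$.
\end{proof}

\subsection{Piecewise solutions}
Let $\Omega$ be a bounded domain and let $T:\Omega\to GL(n)$ be measurable.

\begin{definition}\label{defsol}
A \emph{piecewise solution} is an injective map $G:X\to\R^n$, defined on a set $X\subset\Omega$ of full measure, with the following property. The set $X$ is a countable disjoint union of Borel sets $E_j$, and for each $j$ there is a $C^1$-diffeomorphism $g_j$, defined on an open set containing $E_j$, such that
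$$
G=g_j\quad\text{and}\quad Dg_j=T\qquad\text{on }E_j.
$$
\end{definition}

Images and preimages of Borel sets under $G$ are Borel. The classical change of variables formula, applied to each $g_j$, gives
\begin{equation}\label{cov}
|G(E)|=\mu(E):=\int_E|\det T|\qquad\text{for Borel sets }E\subset\Omega.
\end{equation}
The measure $\mu$ has the same null sets as Lebesgue measure, so images and preimages of null sets under $G$ are null. Consequently, if a piecewise translation $\tau$ is defined on almost all of $G(X)$, then $\tau\circ G$ is again a piecewise solution.

\begin{lemma}\label{exist}
If $V\subset\R^n$ is a Borel set and $\int_\Omega|\det T|\le|V|<\infty$, then there is a piecewise solution with values in $V$.
\end{lemma}

\begin{proof}
Theorem~\ref{alberti}, applied to the rows of $T$, gives maps $f_m\in C^1(\Omega,\R^n)$ and compact sets $K_m\subset\Omega$ with $Df_m=T$ on $K_m$ and $|\Omega\setminus K_m|\to0$. By the inverse function theorem, $K_m$ is a finite union of compact sets near each of which $f_m$ is a diffeomorphism. List these sets, for all $m$, as $L_1,L_2,\dots$, and call the corresponding diffeomorphisms $g_1,g_2,\dots$. The sets $g_j(L_j)$ are bounded, so we can make them disjoint by adding constants to the $g_j$. Then the map equal to $g_j$ on $E_j=L_j\setminus\bigcup_{i<j}L_i$ is a piecewise solution. By \eqref{cov} its image has measure at most $|V|$, and Lemma~\ref{translate} moves almost all of that image into $V$.
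\end{proof}

\subsection{Moving points and balls}

\begin{lemma}\label{move}
\leavevmode
\begin{enumerate}[(a)]
\item If $p_1,\dots,p_m$ are distinct points of a domain $U$, and so are $q_1,\dots,q_m$, then $h(p_i)=q_i$ for all $i$ and some $h\in\DD^\infty(U)$.
\item If a closed ball $B$ lies in an open set $U$, and $W$ is a neighborhood of its center, then $s(B)\subset W$ for some $s\in\DD^\infty(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Flows of cut-off constant vector fields show that the orbits of $\DD^\infty(U)$ in $U$ are open. Hence $U$ is a single orbit, which is the case $m=1$. If $h(p_i)=q_i$ for $i<m$, apply this case to move $h(p_m)$ to $q_m$ within $U\setminus\{q_1,\dots,q_{m-1}\}$, which is a domain because $n\ge2$.

(b) Let $p$ be the center and let $\eta\in C_c^\infty(U)$ equal $1$ on $B$. Follow the flow of $\eta(x)(p-x)$ for a long time.
\end{proof}

The next lemma is a form of the theorem of Cerf \cite{Cerf} and Palais \cite{Palais}; see also \cite{GGH2}. The conjugation at the end of the proof is due to Palais.

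\begin{lemma}\label{palais}
Let $B_1,\dots,B_m$ be disjoint closed balls in a domain $U$. Let $g_i$ be an orientation preserving $C^1$-diffeomorphism defined near $B_i$, and assume that the sets $g_i(B_i)$ are disjoint and contained in $U$. Then some $h\in\DD^1(U)$ equals $g_i$ on $B_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $W$ be an open ball centered at $0$. We claim that every orientation preserving $C^1$-diffeomorphism $g$ defined near $0$, with $g(0)=0$, agrees near $0$ with an element of $\DD^1(W)$. Fix $\eta\in C_c^\infty(W)$ equal to $1$ near $0$. If $g(x)=e^Mx$ for a matrix $M$, take the time one map of the field $\eta(x)Mx$. If $Dg(0)$ is the identity matrix, then $u_r(x)=\eta(x/r)(g(x)-x)$ satisfies $\Vert Du_r\Vert_\infty\to0$ as $r\to0$, so for small $r$ the contraction principle and the inverse function theorem give $\id+u_r\in\DD^1(W)$. The claim follows by composition, since by the polar decomposition every matrix in $GL(n)^+$ is a product of two exponentials.

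Let $p_i$ be the center of $B_i$. Lemma~\ref{move}(a) gives $h_0\in\DD^\infty(U)$ with $h_0(p_i)=g_i(p_i)$. Applying the claim to $h_0^{-1}\circ g_i$ in small disjoint balls about the points $p_i$, we correct $h_0$ to a map $h_1\in\DD^1(U)$ that equals $g_i$ on a neighborhood $W_i\subset B_i$ of $p_i$, for every $i$.

Choose disjoint open sets $U_i$, $B_i\subset U_i\subset U$, on which the $g_i$ are defined and have disjoint images in $U$. Lemma~\ref{move}(b) gives $s_i\in\DD^\infty(U_i)$ with $s_i(B_i)\subset W_i$. Define $s,t\in\DD^1(U)$ by $s=s_i$ on $U_i$ and $t=g_i\circ s_i\circ g_i^{-1}$ on $g_i(U_i)$, both being the identity elsewhere. On $B_i$ we have $h_1\circ s=g_i\circ s_i=t\circ g_i$, so $h=t^{-1}\circ h_1\circ s$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{diffeo}}\label{proof1}

By Lemma~\ref{exist} there is a piecewise solution with values in $\Omega'$. Theorem~\ref{diffeo} therefore follows from the next proposition, with $\Phi=F\circ h$.

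\begin{proposition}\label{agree}
Let $F$, $T$ and $\eps$ be as in Theorem~\ref{diffeo}, and let $G$ be a piecewise solution with values in $\Omega'$. Then there are $h\in\DD^1(\Omega)$ and a compact set $K\subset\Omega$ with $|\Omega\setminus K|<\eps$ such that $F\circ h=G$ and $D(F\circ h)=T$ on $K$.
\end{proposition}

\begin{proof}
In the notation of Definition~\ref{defsol}, choose finitely many compact sets $K_j\subset E_j$ with $|\Omega\setminus\bigcup_jK_j|<\eps/2$. As $G$ is injective, the compact sets $g_j(K_j)\subset\Omega'$ are disjoint. Hence the $K_j$ have disjoint open neighborhoods $U_j\subset\Omega$ on which the $g_j$ are defined, have positive Jacobian, and have disjoint images in $\Omega'$. Vitali's covering theorem gives finitely many disjoint closed balls, each contained in some $U_j$, whose union $Z$ satisfies $|\bigcup_jU_j\setminus Z|<\eps/2$. By Lemma~\ref{palais}, some $h\in\DD^1(\Omega)$ equals $F^{-1}\circ g_j$ on each of the balls that lie in $U_j$, for all $j$. On such a ball $F\circ h=g_j$, and therefore $D(F\circ h)=Dg_j$. Take $K=Z\cap\bigcup_jK_j$.
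\end{proof}

\section{Preliminaries for Theorem~\ref{main}}\label{prelim2}

\subsection{Deforming half of a box}
A diffeomorphism can make half of a box imitate any measurable set, with exactly the right measure. The use of a flow to adjust the measure follows \cite{OU} and \cite[Lemma~5.1]{GGH}.

\begin{lemma}\label{half}
Let a box $R$ be bisected into $R'$ and $R''$. Let $\nu$ be a finite Borel measure on $R$ with the same null sets as Lebesgue measure, and let $A\subset R$ be a Borel set with $0<\nu(A)<\nu(R)$. For every $\eps>0$ there is $h\in\DD^\infty(R)$ such that
$$
\nu(h(R'))=\nu(A)\qquad\text{and}\qquad\nu(h(R')\sd A)<\eps.
$$
\end{lemma}

\begin{proof}
\emph{Step 1. Approximating $A$.}
Choose compact sets $K'\subset\mathring R\cap A$ and $K''\subset\mathring R\setminus A$ with $\nu(R\setminus(K'\cup K''))<\eps/4$, and disjoint open neighborhoods $U',U''\subset\mathring R$ of them. By Vitali's covering theorem, finitely many disjoint closed balls, each contained in $U'$ or in $U''$, cover $U'\cup U''$ up to a set of $\nu$-measure less than $\eps/4$.

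By Lemma~\ref{move}(a), some element of $\DD^\infty(R)$ takes the centers of the balls in $U'$ into the interior of $R'$, and the other centers into the interior of $R''$. If we first shrink the balls, using Lemma~\ref{move}(b) in disjoint neighborhoods of them, we obtain $f\in\DD^\infty(R)$ that does the same to the entire balls. A point of $K'\cup K''$ that is covered by the balls lies in $A_0:=f^{-1}(R')$ exactly when it lies in $A$. Thus $\nu(A_0\sd A)<\eps/2$.

\emph{Step 2. Correcting the measure.}
We may assume that $R'=R\cap\{x_1\le c\}$. Choose a box $R_0\subset\mathring R$, concentric with $R$, so large that
\begin{equation}\label{large}
\nu(f^{-1}(R\setminus R_0))<\min\{\nu(A),\nu(R\setminus A)\}.
\end{equation}
Take $\eta\in C_c^\infty(\mathring R)$ with $\eta\ge0$ and $\eta=1$ on $R_0$. Let $\psi_t$ be the flow of $\eta e_1$, and put $A_t=f^{-1}(\psi_t(R'))$ for $t\in\R$. The coordinate $x_1$ is nondecreasing along the flow, so the sets $A_t$ increase with $t$. The function $t\mapsto\nu(A_t)$ is continuous by dominated convergence, because each $\partial A_t$ is a null set. The speed in $R_0$ is $1$, so for large $t$ the set $\psi_t(R')$ contains $R_0$, while $\psi_{-t}(R')$ misses $R_0$. For such $t$, \eqref{large} gives $\nu(A_{-t})<\nu(A)<\nu(A_t)$.

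We can therefore fix $t\in\R$ with $\nu(A_t)=\nu(A)$. One of the sets $A_t$, $A_0$ contains the other, so
$$
\nu(A_t\sd A_0)=|\nu(A)-\nu(A_0)|<\eps/2.
$$
Hence $\nu(A_t\sd A)<\eps$, and we take $h=f^{-1}\circ\psi_t$.
\end{proof}

\subsection{Matchings}
From now on $T$ is as in Theorem~\ref{main}, piecewise solutions refer to $\Omega=\mathring\Q$, and $\mu$ is the measure in \eqref{cov}.

\begin{definition}
A \emph{matching} $(\PP,\alpha,\beta,G)$ consists of a partition $\PP$ of $\Q$, two diffeomorphisms $\alpha,\beta\in\DD^\infty(\Q)$, and a piecewise solution $G$, such that
\begin{equation}\label{match}
G(\alpha(P))\doteq\beta(P)\qquad\text{for all }P\in\PP.
\end{equation}
We call the sets $\alpha(P)$ the \emph{source cells} and the sets $\beta(P)$ the \emph{target cells}. A matching $(\PP',\alpha',\beta',G')$ \emph{refines} $(\PP,\alpha,\beta,G)$ if every $P\in\PP$ is a union of boxes of $\PP'$ and satisfies $\alpha'(P)=\alpha(P)$ and $\beta'(P)=\beta(P)$.
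\end{definition}

Refinement is transitive, and it only subdivides the existing cells. The next lemma says that we may cut a cell on one side as we please, provided we bend the cut on the other side and change $G$ on a small set.

\begin{lemma}\label{step}
Let $(\PP,\alpha,\beta,G)$ be a matching, let $\PP'$ arise from $\PP$ by bisecting one box $R$ into $R'$ and $R''$, and let $\eps>0$. Then there is a refinement $(\PP',\alpha',\beta',G')$ with $\mu(\{G'\ne G\})<\eps$. We can require either that $\alpha'=\alpha$ or that $\beta'=\beta$, whichever we prefer.
\end{lemma}

\begin{proof}
We first choose $\alpha'$ and $\beta'$ so that the sets $S=G(\alpha'(R'))$ and $S'=\beta'(R')$ satisfy
\begin{equation}\label{close}
|S|=|S'|\qquad\text{and}\qquad|S\sd S'|<\eps.
\end{equation}
To keep $\alpha$, let $h$ be given by Lemma~\ref{half} for
$$
\nu(E)=|\beta(E)|,\qquad A=R\cap\beta^{-1}\big(G(\alpha(R'))\big),
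$$
and put $\alpha'=\alpha$, $\beta'=\beta\circ h$. To keep $\beta$, let $h$ be given by Lemma~\ref{half} for
$$
\nu(E)=|G(\alpha(E))|,\qquad A=R\cap\alpha^{-1}\big(G^{-1}(\beta(R'))\big),
$$
and put $\alpha'=\alpha\circ h$, $\beta'=\beta$. By \eqref{match} for $P=R$, we have $\beta(A)\doteq G(\alpha(R'))$ in the first case and $G(\alpha(A))\doteq\beta(R')$ in the second. Together with \eqref{cov}, this shows in both cases that Lemma~\ref{half} applies and that its conclusion is \eqref{close}. Since $h\in\DD^\infty(R)$, we also have $\alpha'(P)=\alpha(P)$ and $\beta'(P)=\beta(P)$ for all $P\in\PP$.

The sets $S\setminus S'$ and $S'\setminus S$ are disjoint and have equal measure. By Lemma~\ref{translate}, a piecewise translation $\sigma$ maps almost all of the first onto almost all of the second. Let $\tau$ equal $\sigma$ on its domain, $\sigma^{-1}$ on its image, and the identity on the rest of $\R^n$. Then $G'=\tau\circ G$ is a piecewise solution, and \eqref{cov} gives
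$$
\mu(\{G'\ne G\})\le|S\sd S'|<\eps.
$$
The bijection $\tau$ moves only points of $S\sd S'$, and this set lies in $\beta(R)$ up to a null set. Hence $G'(\alpha'(P))\doteq\beta'(P)$ for all $P\in\PP$. The same relation holds for $R'$ because $\tau(S)\doteq S'$, and then for $R''$ by taking complements in $R$.
\end{proof}

\begin{corollary}\label{fine}
For every $\eps>0$, each matching $(\PP,\alpha,\beta,G)$ has a refinement $(\PP',\alpha',\beta',G')$ such that $\mu(\{G'\ne G\})<\eps$ and all its source and target cells have diameter less than $\eps$.
\end{corollary}

\begin{proof}
Since $\alpha$ is uniformly continuous, some number $N\ge1$ of bisections leads to a partition whose boxes satisfy $\diam\alpha(P)<\eps$. Carry them out by Lemma~\ref{step}, with $\eps/(2N)$ in place of $\eps$, keeping $\alpha$ fixed. This replaces $\beta$ by a new diffeomorphism $\beta'$. Now do the same on the other side, keeping $\beta'$ fixed, until $\diam\beta'(P)<\eps$ for all boxes. In the second round the source cells are only subdivided, so they stay small.
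\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{lusin}}\label{proof2}

\subsection{Construction of \texorpdfstring{$\Phi$}{the homeomorphism}}
Lemma~\ref{exist} gives a piecewise solution $G_0$ with values in $\Q$. Since $\mu(\Q)=1$, \eqref{cov} shows that $(\{\Q\},\id,\id,G_0)$ is a matching. Applying Corollary~\ref{fine} with $\eps=2^{-k}$, $k=1,2,\dots$, we obtain matchings $(\PP_k,\alpha_k,\beta_k,G_k)$, each refining the previous one, whose cells have diameter less than $2^{-k}$ and which satisfy
\begin{equation}\label{summable}
\mu(\{G_k\ne G_{k-1}\})<2^{-k}.
\end{equation}
Put $\Phi_k=\beta_k\circ\alpha_k^{-1}\in\DD^\infty(\Q)$. By the definition of refinement,
$$
\Phi_\ell(\alpha_k(P))=\beta_k(P)\qquad\text{for }P\in\PP_k\text{ and }\ell\ge k.
$$
The source cells cover $\Q$ and so do the target cells, so $d(\Phi_k,\Phi_\ell)\le2^{1-k}$. Thus $\Phi_k$ converges in the metric $d$ to a homeomorphism $\Phi$ of $\Q$, which fixes $\partial\Q$ pointwise and satisfies (c). As the cells are closed,
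\begin{equation}\label{cells}
\Phi(\alpha_k(P))=\beta_k(P)\qquad\text{for }P\in\PP_k.
\end{equation}

\subsection{The derivative of \texorpdfstring{$\Phi$}{the homeomorphism}}
Comparing \eqref{cells} with \eqref{match}, we see that $|G_k-\Phi|\le2^{-k}$ a.e. By \eqref{summable} and the Borel--Cantelli lemma, the sequence $G_k(x)$ is eventually constant for almost every $x$. Its eventual value must be $\Phi(x)$, so the Borel set $Y=\bigcup_k\{G_k=\Phi\}$ has full measure. Split $Y$ according to the least $k$ with $G_k(x)=\Phi(x)$, and then according to the pieces of $G_k$. This shows that \emph{the restriction of $\Phi$ to $Y$ is a piecewise solution}. Let $E_j$ and $g_j$ be its pieces and diffeomorphisms, as in Definition~\ref{defsol}.

By \eqref{cov}, $|\Phi(Y)|=1$. Hence $\Phi(\Q\setminus Y)$ is a null set, and $|\Phi(E)|=\mu(E)$ for every Borel set $E\subset\Q$. This gives (b), because every null set lies in a Borel null set and homeomorphisms preserve Borel sets.

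If $x\in E_j$ is a density point of $E_j$, then $\Da\Phi(x)=Dg_j(x)=T(x)$, since $\Phi=g_j$ on $E_j$. Likewise $\Phi^{-1}=g_j^{-1}$ on $\Phi(E_j)$, so if $y\in\Phi(E_j)$ is a density point of $\Phi(E_j)$, then
$$
\Da\Phi^{-1}(y)=D(g_j^{-1})(y)=T(\Phi^{-1}(y))^{-1}.
$$
The sets $E_j$ cover almost all of $\Q$, and so do the sets $\Phi(E_j)$. By the Lebesgue density theorem, $\Da\Phi=T$ a.e.\ and (a) holds. This proves Theorem~\ref{main}.\qed

\subsection{Proof of Theorem~\ref{lusin}}
Suppose that $\det T>0$ and fix $k$. For $P\in\PP_k$, the map $\Phi_k$ is an orientation preserving diffeomorphism of the domain $\Omega_P=\alpha_k(\mathring P)$ onto $\Omega_P'=\beta_k(\mathring P)$. By \eqref{cells} and (b), the restriction of $\Phi$ to $Y\cap\Omega_P\cap\Phi^{-1}(\Omega_P')$ is a piecewise solution in $\Omega_P$ with values in $\Omega_P'$. In particular $\int_{\Omega_P}\det T\le|\Omega_P'|$. Proposition~\ref{agree} gives $h_P\in\DD^1(\Omega_P)$ such that $\Phi_k\circ h_P=\Phi$ in $\Omega_P$ outside a set of measure less than $2^{-k}|\Omega_P|$.

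Let $h$ be the composition of the maps $h_P$, whose supports are disjoint, and put $\Psi_k=\Phi_k\circ h\in\DD^1(\Q)$. Then $d_L(\Psi_k,\Phi)\le2^{-k}$. Both $\Psi_k$ and $\Phi$ map $\alpha_k(P)$ onto $\beta_k(P)$ for every $P\in\PP_k$, so $d(\Psi_k,\Phi)\le2^{1-k}$.\qed

\end{document}
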